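\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\title{Rates of convergence for persistence diagrams:\\ a short proof by symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}

\newcommand{\dgm}{\mathsf{dgm}}
\newcommand{\bottle}{\mathrm{d_b}}
\newcommand{\dhaus}{\mathrm{d_H}}
\newcommand{\Filt}{\operatorname{Filt}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\hX}{\widehat{\X}}
\newcommand{\bigM}{\mathbb{M}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pab}{\mathcal{P}(a,b,\bigM)}

\begin{document}

\maketitle

\begin{abstract}
Persistence diagrams summarize the topology of a data set across scales. Chazal, Glisse, Labru\`ere and Michel found, up to a logarithm, the minimax rate for estimating the diagram of the support of a standard measure on a metric space. We give a short proof of their theorem, in full generality and with explicit constants. The usual chain of covering numbers, union bound and tail estimate is replaced by one observation: among $n+k$ independent draws, all groups of $k$ are equally likely to be the nearest neighbors of a further draw.
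\end{abstract}

\section{Introduction}

\paragraph{Motivations.}
In topological data analysis, the persistence diagram of a finite sample stands in for the diagram of the unknown space from which the sample was drawn. A basic statistical justification of this practice is the theorem of Chazal, Glisse, Labru\`ere and Michel \cite[Theorem~3.6]{CGLM13}; see also the journal version \cite{CGLM15}. It bounds the expected error of this substitution and shows that, in general, no estimator does much better.

Because persistence diagrams are stable, the upper bound is a question about the largest hole that a random sample leaves in the support. The location of this hole depends on the sample, and the customary remedy is to discretize the support and examine all locations. The purpose of this paper is to show that no discretization is needed.

\paragraph{Contribution.}
Let $(\bigM,\rho)$ be a metric space and let $a,b>0$. Write $\Pab$ for the class of probability measures $\mu$ with compact support $\X_\mu$ such that $\mu(B(x,r))\geq\min(1,ar^b)$ for all $x\in\X_\mu$ and $r>0$. Let $\hX_n$ be a set of $n$ independent draws from $\mu$, and let $\dgm(\X)$ be the diagram of the Rips or \v Cech filtration of a compact set $\X$. We prove the theorem of \cite{CGLM13} in the following explicit form.

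\medskip
\noindent{\bf Theorem (\ref{thm:main} in Section \ref{sec:estimation}):}
{\em For all $n\geq2$,
\[
\sup_{\mu\in\Pab}\E\left[\bottle\bigl(\dgm(\X_\mu),\dgm(\hX_n)\bigr)\right]
\leq 6\left(\frac{e\,(3+2/b)}{a}\right)^{1/b}\left(\frac{\ln n}{n}\right)^{1/b}.
\]
If $x,x_n\in\bigM$ satisfy $0<\rho(x,x_n)\leq(an)^{-1/b}$, then every estimator $\widehat{\dgm}_n$ satisfies
\[
\sup_{\mu\in\Pab}\E\left[\bottle\bigl(\dgm(\X_\mu),\widehat{\dgm}_n\bigr)\right]\geq\frac{\rho(x,x_n)}{20}.
\]
}

The new ingredient is in the upper bound. Draw $k+1$ extra points from $\mu$. If they all land near the center of the largest hole, then the $k$ nearest neighbors of the first extra point are the other extra points. By symmetry, this has probability at most $1/\binom{n+k}{k}$, wherever the hole may be. This bounds a high moment of the radius of the hole, and Jensen's inequality with $k$ of order $\ln n$ gives the rate, for all $b>0$ at once.

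For the lower bound we keep the two measures chosen in \cite{CGLM13}. One of them is a Dirac mass, so it is enough to look at the value of the estimator on one constant sample.

We quote a single theorem, the deterministic stability inequality of \cite{CSO14}. It is also the starting point of \cite{CGLM13}, and we neither reprove nor simplify it. Every probabilistic and statistical step is proved here.

\paragraph{Related works.}
The upper bound in \cite{CGLM13} is obtained in four steps. Packing numbers of the support are bounded, and are then compared with covering numbers. An argument quoted from Cuevas and Rodr\'iguez-Casal \cite{CRC04} turns this into a tail inequality. Finally the tail is integrated, with repeated integration by parts when $b<1/2$. The lower bound goes through a total variation computation and Le Cam's lemma \cite{Yu97}. Our lower bound argument is that two-point method, written out in a case where total variation is unnecessary.

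The later treatments of the upper bound that we know follow the same plan. Reznikov and Saff \cite[Theorem~2.1]{RS16} bound the expected covering radius of a random sample in a metric space by means of maximal separated sets. Taupin \cite[Appendix~A.2]{Taupin26} deduces moment bounds from the tail inequality, and Mahato and Dhar \cite{MD25} integrate a tail bound for trimmed samples. One can shorten this plan by cutting the tail at a single threshold and using the diameter of the support beyond it. This still requires a net, a bound on its size, a union bound and a truncation. None of these appears in our proof.

The tools we use instead are classical. Reading a moment of a random mass as the probability of an event involving extra sample points is the idea behind the identities of Efron \cite{Efron65} and Buchta \cite{Buchta05} for random polytopes. Campi and Garatti \cite{CG08} use symmetry to express such moments as inverse binomial coefficients in scenario optimization. Controlling a maximum through a moment of logarithmic order is also a standard device. Closer to our setting, Maurer \cite{Maurer22} studies leave-one-out estimates of the missing mass in metric spaces, and Gy\"orfi, Henze and Walk \cite{GHW18} study the largest mass of a nearest neighbor ball in $\R^d$. We are not aware of an earlier use of the symmetry argument to bound the Hausdorff distance from a sample to its support.

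\vskip15pt
Section~\ref{sec:background} fixes the notation and recalls the stability inequality. The results are stated in Section~\ref{sec:estimation} and commented on in Section~\ref{sec:discussion}. The Appendix contains their complete proofs.

\section{Background}
\label{sec:background}

\subsection{Standard measures on metric spaces}

Throughout, $(\bigM,\rho)$ is an arbitrary metric space, $B(x,r)$ is an open ball, and $\dhaus$ is the Hausdorff distance between nonempty compact subsets of $\bigM$. We consider Borel probability measures $\mu$ carried by a compact support $\X_\mu$. Given $a,b>0$, such a measure belongs to $\Pab$ when it satisfies the \emph{$(a,b)$-standard assumption}
\begin{equation}\label{eq:standard}
\mu(B(x,r))\geq\min(1,ar^b)\qquad\text{for all } x\in\X_\mu \text{ and } r>0.
\end{equation}

\subsection{Filtrations and their diagrams}

\paragraph{Geometric complexes.}
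Let $\X\subseteq\bigM$ be nonempty and compact. At scale $t\geq0$, a nonempty finite set $\sigma\subseteq\X$ is a simplex of the \emph{Rips complex} if its diameter is at most $t$. It is a simplex of the \emph{intrinsic} (respectively \emph{ambient}) \emph{\v Cech complex} if it lies in a closed ball of radius $t$ centered in $\X$ (respectively in $\bigM$). We fix any one of these constructions and write $\Filt(\X)$ for the filtration obtained as $t$ grows.

The $\alpha$-complex, which also appears in \cite{CGLM13}, needs no separate treatment. It serves in $\R^d$ as a smaller model of the ambient \v Cech filtration, with the same diagram.\footnote{For a finite subset of a general metric space, the simplices of the $\alpha$-complex as defined in \cite[Section~2.2]{CGLM13}, together with their faces, form exactly the ambient \v Cech complex.}

\paragraph{Persistence diagrams.}
We abbreviate by $\dgm(\X)$ the persistence diagram of $\Filt(\X)$ with coefficients in $\Z_2$. In each homological degree, it is the multiset of the pairs (birth, death) of the filtration, together with the diagonal. The \emph{bottleneck distance} $\bottle$ between two diagrams is the infimum, over all degree-preserving matchings, of the supremum of the $\ell^\infty$ distances between matched points. It satisfies the triangle inequality.

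\begin{theorem}[Chazal, de Silva and Oudot {\cite[Section~5.1]{CSO14}}]\label{thm:stability}
The diagram of every nonempty compact subset of $\bigM$ is well defined, and any two such subsets satisfy
\[
\bottle\bigl(\dgm(\X),\dgm(\X')\bigr)\leq2\,\dhaus(\X,\X').
\]
\end{theorem}

For the Rips and intrinsic \v Cech filtrations this is Theorem~5.2 of \cite{CSO14}, since the Gromov--Hausdorff distance is at most $\dhaus$. For the ambient \v Cech filtration it is Theorem~5.6 there, which holds even without the factor $2$.

\section{Estimating persistence diagrams in metric spaces}
\label{sec:estimation}

Let $X_1,\dots,X_n$ be independent with law $\mu\in\Pab$, and let $\hX_n=\{X_1,\dots,X_n\}$. An \emph{estimator} is a measurable function of $(X_1,\dots,X_n)$ whose values are diagrams.

\subsection{A moment inequality for support estimation}

Almost surely $\hX_n\subseteq\X_\mu$. The Hausdorff distance between these sets is then the radius of the largest hole in the sample:
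\begin{equation}\label{eq:H}
H_n:=\dhaus(\X_\mu,\hX_n)=\max_{z\in\X_\mu}\ \min_{1\leq i\leq n}\rho(z,X_i).
\end{equation}
The maximum is attained by compactness, and $H_n$ is a continuous function of the sample.

\begin{theorem}\label{thm:moment}
For every $\mu\in\Pab$ and all integers $n,k\geq1$,
\[
\E\left[\bigl(a\,(H_n/3)^b\bigr)^{k+1}\right]\leq\binom{n+k}{k}^{-1}.
\]
When $k\geq\ln n$, the right-hand side is at most $(ek/n)^{k+1}$.
\end{theorem}

\subsection{Upper and lower rates of convergence}

We can now state the main theorem. Its first part follows from Theorem~\ref{thm:moment} by Jensen's inequality, and its second part from the triangle inequality.

\begin{theorem}\label{thm:main}
Let $(\bigM,\rho)$ be any metric space, let $a,b>0$ and let $n\geq2$.
\begin{enumerate}
\item With $C=6\bigl(e\,(3+2/b)/a\bigr)^{1/b}$,
\[
\sup_{\mu\in\Pab}\E\left[\bottle\bigl(\dgm(\X_\mu),\dgm(\hX_n)\bigr)\right]\leq C\left(\frac{\ln n}{n}\right)^{1/b}.
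\]
\item If $x,x_n\in\bigM$ satisfy $0<\rho(x,x_n)\leq(an)^{-1/b}$, then every estimator $\widehat{\dgm}_n$ satisfies
\[
\rho(x,x_n)^{-1}\sup_{\mu\in\Pab}\E\left[\bottle\bigl(\dgm(\X_\mu),\widehat{\dgm}_n\bigr)\right]\geq\frac1{20}.
\]
\end{enumerate}
\end{theorem}

This contains Theorem~3.6 of \cite{CGLM13}. Indeed, $C$ involves only $a$ and $b$. The value $n=1$ has to be excluded there as well, because $\ln1=0$. The lower bound of \cite{CGLM13} concerns a non-isolated point $x$ and a sequence $(x_n)$ as in the second part. It follows by taking the $\liminf$ in $n$, with the absolute constant $C'=1/20$.

\subsection{Confidence sets and almost sure convergence}

Theorem~\ref{thm:main} uses no tail estimate, but one is available at no extra cost. For a positive integer $k\geq\ln n$, Markov's inequality and Theorem~\ref{thm:moment} give $\P\bigl(a(H_n/3)^b>e^2k/n\bigr)\leq e^{-k-1}$. By Theorem~\ref{thm:stability},
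\[
\P\left(\bottle\bigl(\dgm(\X_\mu),\dgm(\hX_n)\bigr)>6\left(\frac{e^2k}{an}\right)^{1/b}\right)\leq e^{-k-1}.
\]
For $\eta\in(0,1)$, the choice $k=\lceil\ln(n/\eta)\rceil$ yields a confidence ball of level $1-\eta$ around $\dgm(\hX_n)$. With $k=\lceil2\ln n\rceil$ the probabilities are summable in $n$, so the rate $(\ln n/n)^{1/b}$ also holds almost surely, as was shown in \cite[Corollary~3.4]{CGLM13}.

\section{Discussion}
\label{sec:discussion}

The covering proof uses the standard assumption twice, first to count the balls of a net and then to show that each of them is hit. Here it is used to estimate the mass of one ball, placed in the largest hole. The other half of the argument is a symmetry that holds for every measure and involves no geometry.

The filtration enters through two facts only: stability for the upper bound, and the diagrams of sets with one or two points for the lower bound. The same proof therefore applies, with adjusted constants, to any descriptor of compact sets that is Lipschitz for $\dhaus$ and separates $\{x\}$ from $\{x,y\}$ by a fixed multiple of $\rho(x,y)$. We have not tried to optimize the constants or to close the logarithmic gap between the two bounds.

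\appendix

\section{Proofs}

\subsection{Proof of Theorem \ref{thm:moment}}

Let $Y_0,\dots,Y_k$ be further independent draws from $\mu$. We bound from above and from below the probability of the event
\[
A=\Bigl\{\ \max_{1\leq j\leq k}\rho(Y_0,Y_j)<\min_{1\leq i\leq n}\rho(Y_0,X_i)\ \Bigr\}.
\]

For each choice of $k$ of the $n+k$ variables $X_1,\dots,X_n,Y_1,\dots,Y_k$, consider the event that every chosen variable is strictly closer to $Y_0$ than every unchosen one. These events are disjoint, they are equally likely by symmetry, and $A$ is one of them. Hence $\P(A)\leq\binom{n+k}{k}^{-1}$.

Now fix $X_1,\dots,X_n\in\X_\mu$. We claim that
\begin{equation}\label{eq:conditional}
\P(A\mid X_1,\dots,X_n)\geq\bigl(a\,(H_n/3)^b\bigr)^{k+1}.
\end{equation}
We may assume that $r:=H_n/3$ is positive. Let $z$ attain the maximum in \eqref{eq:H}. If $Y_0,\dots,Y_k$ all fall in $B(z,r)$, then $\rho(Y_0,Y_j)<2r<\rho(Y_0,X_i)$ for all $i$ and $j$, so $A$ occurs. The ball $B(z,r)$ has mass less than $1$, being disjoint from the ball $B(X_1,r)$ of positive mass. By \eqref{eq:standard} its mass is therefore at least $ar^b$, which proves \eqref{eq:conditional}.

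Taking expectations in \eqref{eq:conditional} gives the first assertion. (The point $z$ does not appear in \eqref{eq:conditional}, so it need not be chosen measurably.) If $k\geq\ln n$, then $n/k\leq e^{k+1}$, and
\[
\binom{n+k}{k}^{-1}=\prod_{j=1}^k\frac{j}{n+j}\leq\left(\frac kn\right)^{k}\leq\left(\frac{ek}{n}\right)^{k+1}.\tag*{$\square$}
\]

\subsection{Proof of Theorem \ref{thm:main}}

\subsubsection*{Upper bound}

Take $k=\lceil\ln n+1/b\rceil$. Since $b(k+1)\geq1$, Jensen's inequality and Theorem~\ref{thm:moment} give $a\,(\E[H_n]/3)^b\leq ek/n$. By Theorem~\ref{thm:stability},
\[
\E\left[\bottle\bigl(\dgm(\X_\mu),\dgm(\hX_n)\bigr)\right]\leq2\,\E[H_n]\leq6\left(\frac{ek}{an}\right)^{1/b}.
\]
Finally $k\leq\ln n+1/b+1\leq(3+2/b)\ln n$, because $2\ln n\geq1$. \hfill$\square$

\subsubsection*{Lower bound}

Put $h=\rho(x,x_n)$. As in \cite{CGLM13}, let $\mu_0=\delta_x$ and $\mu_1=(1-\frac1n)\delta_x+\frac1n\delta_{x_n}$. For either measure, a ball of radius $r$ centered in the support has mass $1$ if $r>h$, and mass at least $1/n\geq ah^b\geq ar^b$ if $r\leq h$. So both belong to $\Pab$.

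Let $D_0$ and $D_1$ be the diagrams of their supports. The only off-diagonal point of $D_0$ is $(0,\infty)$. The diagram $D_1$ has one more point $(0,t)$, where $t$ is the scale at which the edge $\{x,x_n\}$ appears. For each of our filtrations, $h/2\leq t\leq h$. A matching of finite cost sends $(0,t)$ to the diagonal, so $\bottle(D_0,D_1)\geq t/2\geq h/4$.

Let $R$ be the supremum in the statement, and let $D$ be the value of $\widehat{\dgm}_n$ on the sample $(x,\dots,x)$. This sample has probability $1$ under $\mu_0$, and probability $(1-\frac1n)^n\geq\frac14$ under $\mu_1$. Therefore
\[
\frac h4\leq\bottle(D_0,D)+\bottle(D,D_1)\leq R+4R,
\]
that is, $R\geq h/20$. \hfill$\square$

\end{document}
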